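\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\irank}{\operatorname{irank}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Involution Rank of $\MCG(\Sigma_3)$]{An Elementary Proof That the Involution Rank of $\MCG(\Sigma_3)$ Is Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo and Sun that
\[
\irank\MCG(\Sigma_3)=4.
\]
The lower bound needs only elementary linear algebra: any three involutions preserve a common nonzero isotropic subspace of $H_1(\Sigma_3;\C)$, and some Dehn twist moves this subspace. The proof also shows that three involutions always generate a subgroup of infinite index.
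\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ generated by involutions, that is, by elements of order two, the \emph{involution rank} $\irank(G)$ is the least number of involutions that generate it. Write $\MCG(\Sigma_g)$ for the group of isotopy classes of orientation-preserving homeomorphisms of the closed connected oriented surface $\Sigma_g$ of genus $g$. The question of its involution rank appears in Farb's problem list \cite[Problem~5.8]{Farb}. The rank is at most four for $g\ge3$ by work of Korkmaz \cite{Korkmaz}. It equals three for $g\ge8$ by the same paper, and for $g\ge6$ by work of Y{\i}ld{\i}z \cite{Yildiz}. Guo and Sun \cite{GuoSun} recently settled genus three, and they report that Guo has obtained the value three for $g=4,5$. This note gives a simpler proof of their theorem.

\begin{theorem}[Guo--Sun]\label{thm:main}
The group $\MCG(\Sigma_3)$ is generated by four involutions and by no fewer:
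\[
\irank\MCG(\Sigma_3)=4.
\]
\end{theorem}

As in \cite{GuoSun}, the upper bound is Korkmaz's theorem, and the work lies in the lower bound. We obtain it in a stronger form.

\begin{theorem}\label{thm:index}
If $f_1,f_2,f_3\in\MCG(\Sigma_3)$ satisfy $f_i^2=1$, then the subgroup $\langle f_1,f_2,f_3\rangle$ has infinite index.
\end{theorem}

\begin{remark}\label{rem:earlier}
The idea of finding the obstruction in the action on homology is taken from \cite{GuoSun}. That proof passes to $\Sp(6,\F_2)$. It uses Braden's normal form for integral symplectic involutions, a centralizer computation, the ATLAS character table, and Scott's inequality. None of these is needed over $\C$.

The corresponding obstruction for the algebraic group $\Sp(6,\C)$ is already known. In their classification of topologically generating tuples of conjugacy classes, Burness, Gerhardt and Guralnick show that three noncentral involutions never generate a Zariski-dense subgroup of $\Sp(6,\C)$, and that they always act reducibly \cite[Theorem~4, Table~2 and Corollary~5]{BGG}. Invariant isotropic subspaces also figure in their analysis. Theorem~\ref{thm:index} can be deduced from their result and the Zariski density of finite-index subgroups of $\Sp(6,\Z)$. We use neither fact. Our contribution is the direct argument below, which finds an invariant subspace by solving one quadratic equation.
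\end{remark}

The proof has three steps. In dimension six, a noncentral symplectic involution has a two-dimensional eigenspace, and it preserves every isotropic subspace that meets this plane nontrivially. Next, given any three planes, some isotropic subspace meets all of them nontrivially. Finally, every nonzero isotropic subspace is moved by some Dehn twist. Section~2 contains the first two steps. Section~3 contains the third and the proofs of the theorems.

\section{Linear-algebra input}

Let $V$ be a six-dimensional complex vector space with a nondegenerate alternating bilinear form $\omega$. Vectors $x,y$ are \emph{orthogonal} if $\omega(x,y)=0$, and a subspace is \emph{isotropic} if any two of its vectors are orthogonal. A \emph{plane} is a two-dimensional subspace. Two subspaces \emph{meet} if they have a nonzero vector in common.

The first lemma attaches a plane to each involution.

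\begin{lemma}\label{lem:plane}
Let $S\in\Sp(V)$ satisfy $S^2=I$. There is a plane $F\subset V$ such that $S$ preserves every isotropic subspace that meets $F$.
\end{lemma}

\begin{proof}
If $S=\pm I$, any plane will do. Otherwise $V=V_+\oplus V_-$, where the $(\pm1)$-eigenspaces $V_\pm$ of $S$ are both nonzero. They are orthogonal to each other, since $\omega(x,y)=\omega(Sx,Sy)=-\omega(x,y)$ for $x\in V_+$ and $y\in V_-$. Hence $\omega$ is nondegenerate on each of them. Their dimensions are therefore even, so they are $2$ and $4$ in some order. Since $S$ and $-S$ preserve the same subspaces, we may assume that $F=V_+$ is the plane.

Let $U$ be isotropic, and let $0\ne v\in U\cap F$. For $u\in U$, the vector $u+Su$ lies in $F$, and
\[
\omega(u+Su,v)=\omega(u,v)+\omega(Su,Sv)=2\omega(u,v)=0.
\]
As $\omega$ is nondegenerate on the plane $F$, the only vectors of $F$ orthogonal to $v$ are the multiples of $v$. Thus $u+Su\in\C v\subseteq U$, and so $Su\in U$.
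\end{proof}

The second lemma is the reason for using complex coefficients.

\begin{lemma}\label{lem:three-planes}
For any three planes $F_1,F_2,F_3\subset V$, there is an isotropic subspace that meets each of them.
\end{lemma}

\begin{proof}
It suffices to find nonzero, pairwise orthogonal vectors $v_i\in F_i$ and take their span. For $j=2,3$, choose a basis $a_j,b_j$ of $F_j$, and define a linear map $p_j:F_1\to F_j$ by
\[
p_j(v)=\omega(v,a_j)\,b_j-\omega(v,b_j)\,a_j.
\]
Then $p_j(v)$ is orthogonal to $v$. The function $v\mapsto\omega(p_2(v),p_3(v))$ is a quadratic form in two complex variables, so it vanishes at some nonzero $v_1\in F_1$. If $p_2(v_1)$ and $p_3(v_1)$ are both nonzero, take them as $v_2$ and $v_3$.

Otherwise we may assume by symmetry that $p_3(v_1)=0$, which says that $v_1$ is orthogonal to all of $F_3$. A linear functional on a plane has nonzero kernel. We can therefore choose a nonzero $v_2\in F_2$ orthogonal to $v_1$, and then a nonzero $v_3\in F_3$ orthogonal to $v_2$.
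\end{proof}

\section{The obstruction in genus three}

Now take $V=H_1(\Sigma_3;\C)$, and let $\omega$ be the complex-bilinear extension of the algebraic intersection form. We use the following standard facts \cite[Chapter~6]{FarbMargalit}. The form $\omega$ is alternating and nondegenerate, and it is preserved by the action of $\MCG(\Sigma_3)$. The classes $[c]$ of oriented simple closed curves span $V$. The Dehn twist $T_c$ about such a curve, with the appropriate convention for its direction, satisfies
\begin{equation}\label{eq:twist}
T_c^n(x)=x+n\,\omega(x,[c])\,[c]\qquad(x\in V,\ n\ge1).
\end{equation}

\begin{lemma}\label{lem:twist}
For every nonzero isotropic subspace $U\subset V$, there is a Dehn twist $T_c$ no positive power of which preserves $U$.
\end{lemma}

\begin{proof}
Take $0\ne u\in U$. Since the classes of simple closed curves span $V$, there is such a curve $c$ with $\omega(u,[c])\ne0$. For $n\ge1$, equation \eqref{eq:twist} gives
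\[
\omega(u,T_c^n(u))=n\,\omega(u,[c])^2\ne0.
\]
As $U$ is isotropic, $T_c^n(u)\notin U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $F_i$ be the plane that Lemma~\ref{lem:plane} gives for the action of $f_i$ on $V$. By Lemma~\ref{lem:three-planes}, some isotropic subspace $U$ meets $F_1$, $F_2$ and $F_3$. Then $U$ is nonzero and is preserved by $H=\langle f_1,f_2,f_3\rangle$. By Lemma~\ref{lem:twist}, there is a Dehn twist $T_c$ with no positive power in $H$. The cosets $T_c^nH$, $n\ge1$, are therefore distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:index}, three or fewer involutions generate a proper subgroup of $\MCG(\Sigma_3)$. By \cite[Theorem~1]{Korkmaz}, the group $\MCG(\Sigma_g)$ has a generating set of four involutions whenever $g\ge3$. Hence $\irank\MCG(\Sigma_3)=4$.
\end{proof}

\section*{Declaration on the use of AI}
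This note, including its proofs, was written by an AI system.

\begin{thebibliography}{9}

\bibitem{BGG}
T.~C. Burness, S.~Gerhardt and R.~M. Guralnick,
\emph{Topological generation of simple algebraic groups},
arXiv:2108.06592.

\bibitem{Farb}
B.~Farb,
\emph{Some problems on mapping class groups and moduli space},
in: Problems on Mapping Class Groups and Related Topics, Proc. Sympos. Pure Math., vol.~74, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{FarbMargalit}
B.~Farb and D.~Margalit,
\emph{A Primer on Mapping Class Groups},
Princeton Mathematical Series, vol.~49, Princeton University Press, Princeton, NJ, 2012.

\bibitem{GuoSun}
Q.~Guo and D.~Sun,
\emph{The involution rank of $\MCG(\Sigma_3)$ is four},
arXiv:2610.22774.

\bibitem{Korkmaz}
M.~Korkmaz,
\emph{Mapping class group is generated by three involutions},
Math. Res. Lett. \textbf{27} (2020), 1095--1108; arXiv:1904.08156.

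\bibitem{Yildiz}
O.~Y{\i}ld{\i}z,
\emph{Generating the mapping class group by three involutions},
arXiv:2002.09151.

\end{thebibliography}

\end{document}
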